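\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Sc}{{\rm Sc}}
\newcommand{\Rc}{{\rm Rc}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\bf Better than square root cancellation for the characters of the classical groups}

\vspace{5mm}
{\small
\begin{quote}
Abstract: An irreducible character of a compact group has mean square one. For the unitary, orthogonal and symplectic groups its first absolute moment is shown to be $O((\log M)^{-1/4})$, uniformly over all characters, where $M$ is the smaller of the rank of the group and the size of the highest weight. There is a further saving, exponential in the side of the Durfee square. For the unitary group the resulting bound on the supremum is sharp up to a constant. The secular and inverse secular coefficients are special cases, and for the latter this gives a quantitative form of the random matrix version of a conjecture of Harper. The upper bound is extended to all compact simple Lie groups.
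\end{quote}}

\section{Introduction}
An unexpected discovery of the past decade, shared by random matrix theory and multiplicative number theory, is that many natural oscillating sums are typically much smaller than their root mean square. The prototype is Harper's theorem on random multiplicative functions \cite{Ha20}, and the mechanism is critical multiplicative chaos. For random matrices the sums in question have been the secular and inverse secular coefficients, defined by
\begin{equation}
\det(1+zU)=\sum_{j\ge0}\Sc_j(U)z^j,\qquad \frac1{\det(1-zU)}=\sum_{k\ge0}\Rc_k(U)z^k .
\end{equation}
Diaconis and Gamburd \cite{DG}, and Forrester and Gamburd \cite{FG}, showed that their integer moments over the classical groups count integer matrices with prescribed row and column sums. Thus for $N\ge jk$ the average $\E_{U(N)}|\Sc_j|^{2k}$ counts $k\times k$ magic squares with line sum $j$. This number is $1$ for $k=1$, but already $j+1$ for $k=2$. The counting formulas therefore leave open the question, raised in \cite{DG}, of how the coefficients behave for a typical matrix.

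Najnudel, Paquette and Simm \cite{NPS} proved that on $U(N)$ the coefficient $\Sc_j$ tends to zero in probability as $j\to\infty$ with $j\le N/2$, and bounded its order by $(\log j)^{-1/4}$. In the limit $N\to\infty$, Soundararajan and Zaman \cite{SZ} showed that this is the exact order of the first absolute moment, and Atherfold and Najnudel \cite{AN} found the limit law. The coefficients $\Rc_k$ model character sums twisted by the M\"obius function, for which Harper \cite{Ha23} has conjectured the same saving even when the sum is longer than the conductor. Wang and Xu \cite{WX} formulated a random matrix version of this conjecture. It was recently proved by Verreault and Xu \cite{VX}, who showed, without a rate, that $\E_{U(N)}|\Rc_k|\to0$ as $\min(N,k)\to\infty$.

Both $\Sc_j$ and $\Rc_k$ are irreducible characters of $U(N)$. Our purpose is to show that the phenomenon belongs to all irreducible characters, of all the classical groups.

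Let $G$ be one of $U(N)$, $USp(2N)$, $O(2N+1)$, $O(2N)$, and let $\chi$ be an irreducible character of degree greater than one. Multiplication by a power of the determinant does not alter $|\chi|$. We may therefore label $\chi$ by integers $\lambda_1\ge\dots\ge\lambda_N$, where $\lambda_{\lceil N/2\rceil}=0$ for the unitary group and $\lambda_N\ge0$ for the others. Put
\begin{equation}
d=\sum_i|\lambda_i|,\qquad r=\#\{i:\lambda_i\ge i\}+\#\{i:\lambda_{N+1-i}\le -i\},\qquad M=\min(N,d).
\end{equation}
We call $d$ the size and $r$ the Durfee number of $\chi$. For a partition, $r$ is the side of the Durfee square. Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line.

\begin{theorem}\label{t1}
For all such $G$ and $\chi$, and all $\frac12\le q\le1$,
\begin{equation}\label{main}
\E_G|\chi|^{2q}\le\frac{C\,e^{-c(1-q)r}}{\big(1+(1-q)\sqrt{\log M}\big)^{q}} .
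\end{equation}
In particular $\E_G|\chi|\le Ce^{-cr}(\log M)^{-1/4}$ for $M\ge2$.
\end{theorem}

\begin{theorem}\label{t2}
For $N,d_0\ge2$, the supremum of $\E_{U(N)}|\chi|$ over the irreducible characters of size at least $d_0$ lies between two constant multiples of $(\log\min(N,d_0))^{-1/4}$.
\end{theorem}

\noindent
Special cases of Theorem \ref{t1} are
\begin{equation}
\E_{U(N)}|\Rc_k|+\E_{USp(2N)}|\Rc_k|\le\frac C{(\log\min(N,k))^{1/4}},\qquad
\E_{O(n)}|\Sc_j|\le\frac C{(\log\min(j,n-j))^{1/4}} .
\end{equation}
The first puts the rate suggested by Harper's conjecture into the theorem of \cite{VX}, for all $k$ and $N$. Letting $N\to\infty$ in Theorem \ref{t1} extends the upper bound of \cite{SZ} from complete symmetric functions to all Schur functions of Gaussian power sums. We prove lower bounds only for the unitary group, and for $\Rc_k$ only in the limit $k\to\infty$.

To bound $\E|\chi|$ is to find a test which tells Haar measure apart from its reweighting by $|\chi|^2$. This is the point of view of \cite{VX}, where it is shown that for $\Rc_k$ the reweighting acts on the low order traces like one extra eigenvalue placed at random. In Section \ref{s2} the reweighted measure is written as a determinantal process. In Section \ref{s3} we show that when $r$ is large it is detected by a quadratic statistic. When $r$ is small we show in Section \ref{s4} that it splits into independent parts: a non-empty set of added or removed points, and a Gaussian measure reweighted by a polynomial which depends only weakly on high frequencies. This allows the barrier method of \cite{Ha20,SZ} to be applied at one of the points, and Theorem \ref{t1} is proved in Section \ref{s5}. Section \ref{s6} gives the lower bounds. Finally, Section \ref{s7} treats all compact simple groups and determines which sequences of characters tend to zero.

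\section{Characters and determinantal processes}\label{s2}
Weyl's formulas involve four orthonormal bases $(e_l)_{l\in\LL}$. We refer to the elements of $\LL$ as sites.
$$
\begin{array}{l|l|l|l}
&\LL&e_l(\theta)&\eta_k\\ \hline
U(N)&\mathbb Z&e^{il\theta}&0\\
USp(2N)&\{1,2,\dots\}&\sqrt2\sin l\theta&-\one_{k\ {\rm even}}\\
SO(2N+1)&\{\frac12,\frac32,\dots\}&\sqrt2\sin l\theta&-\one_{k\ {\rm odd}}\\
SO(2N)&\{0,1,\dots\}&\sqrt2\cos l\theta\ \ (e_0=1)&\one_{k\ {\rm even}}
\end{array}
$$
The last three cases will be called real. The underlying measure is normalized Lebesgue measure, on $[-\pi,\pi]$ in the unitary case and on $[0,\pi]$ in the real cases. We put $\nu=2$ in the unitary case and $\nu=1$ otherwise.

For a finite set $S\subset\LL$ let $\psi_S=(|S|!)^{-1/2}\det[e_l(\theta_j)]_{l\in S,\,j\le|S|}$, and let $\PP_S$ be the probability measure with density $|\psi_S|^2$. Let $I$ be $\{0,\dots,N-1\}$ in the unitary case, and the set of the $N$ smallest sites otherwise. Given $\lambda$, form $S$ by adding $\lambda_i$ to the $i$th largest element of $I$. Then $|S\setminus I|=|I\setminus S|=r$. By Weyl's formulas $\PP_I$ is the law of the eigenangles, and $|\chi|=|\psi_S/\psi_I|$.

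The disconnected groups need a comment. As $O(2N+1)=SO(2N+1)\times\{\pm1\}$, only $O(2N)$ is at issue. If $\lambda_N>0$, then $|\chi|=\sqrt2|\psi_S/\psi_I|$ on $SO(2N)$ and $\chi=0$ on the other component. If $\lambda_N=0$, then $|\chi|=|\psi_S/\psi_I|$ on $SO(2N)$, while on the other component $|\chi|$ has the same law as for the character of $USp(2N-2)$ with the same label. So it suffices to prove (\ref{main}) for $\chi=\psi_S/\psi_I$ under $\PP_I$, in each of the four cases. H\"older's inequality gives, for any event $\mathcal A$,
\begin{equation}\label{hold}
\E_I\big(|\chi|^{2q}\one_{\mathcal A}\big)\le\PP_S(\mathcal A)^q\,\PP_I(\mathcal A)^{1-q}.
\end{equation}

Let $g$ be bounded, and even in the real cases. Write $[g]=(g_{ll'})$ for the matrix of multiplication by $g$ in the basis $(e_l)$, and $[g]_S$ for its principal submatrix. Andr\'eief's identity reads
\begin{equation}\label{andr}
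\E_S\prod_jg(\theta_j)=\det[g]_S
\end{equation}
(cf.~\cite{BD}). In terms of Fourier coefficients,
\begin{equation}\label{entries}
g_{ll'}=\hat g_{l-l'}\quad\hbox{(unitary)},\qquad g_{ll'}=\hat g_{l-l'}\pm\hat g_{l+l'}\quad\hbox{(real)}.
\end{equation}
The plus sign belongs to the cosines, for which there is also a factor $2^{-1/2}$ for each index equal to zero. Expanding (\ref{andr}) shows that for real $f$ the statistic $\sum_jf(\theta_j)$ has under $\PP_S$
\begin{equation}\label{mv}
\hbox{mean}\ \ \sum_{l\in S}f_{ll},\qquad\hbox{variance}\ \ \sum_{l\in S,\ l'\notin S}|f_{ll'}|^2 .
\end{equation}
Put $\varphi_k(\theta)=e^{ik\theta}$ in the unitary case and $\varphi_k(\theta)=2\cos k\theta$ otherwise, and set
$$
p_k=\sum_j\varphi_k(\theta_j),\qquad x_k=\sum_j2\cos k\theta_j .
$$
For $1\le k<N$, (\ref{mv}) gives $\E_Ip_k=\E_Ix_k=\eta_k$ and ${\rm Var}_I\,x_k=\nu k$.

For a real trigonometric polynomial $f$ with $\hat f_0=0$, and every $n$, one has \cite{Jo}
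\begin{equation}\label{sz}
\E_{U(n)}\exp\sum_jf(\theta_j)\le\exp\sum_{k\ge1}k|\hat f_k|^2 .
\end{equation}
Indeed the left side is the sum of $|s_\kappa|^2$ over partitions with at most $n$ parts, the power sums being specialized to $k\hat f_k$, and the right side is the unrestricted sum.

This bound can be carried over to the real cases. There the $e_l$ with $l\in I$ span the even or the odd part of the span of the $n=2\max I+1$ consecutive exponentials $e^{il\theta}$, $|l|\le\max I$. For even $g$ the Toeplitz determinant of size $n$ factors accordingly (cf.~\cite{BR}). By (\ref{andr}), if $x=(x_k)$ has its law under $\PP_I$, there is an independent vector $x'$ for which
\begin{equation}\label{super}
x+x'\ \hbox{has the law of $(x_k)$ on $U(n)$}.
\end{equation}
For $k<N$ it follows that $x_k'$ has mean $-\eta_k$ and variance $k$.

Finally, let $f=2\cos k\theta$ with $k<N$, or in the unitary case $f=2\sin k\theta$. Adjoining one site to a set multiplies its minor of $[e^{sf}]$ by a Schur complement, which lies between $e^{-2|s|}$ and $e^{2|s|}$. We pass from $I$ to $S$ in $2r$ steps. Using (\ref{sz}), together with (\ref{super}) and Jensen's inequality in the real cases, we obtain for real $s$
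\begin{equation}\label{subg}
\E_S\exp\Big(s\sum_jf(\theta_j)\Big)\le\exp\big((4r+1)|s|+ks^2\big).
\end{equation}

\section{Characters with a large Durfee square}\label{s3}
Let $B_k$ be the number of pairs of sites at distance $k$ of which exactly one lies in $S$. For the set $I$ and $k<N$ this number is $\nu k$. We first show that a large Durfee number forces it to be substantially greater on average. Write $E_K=\sum_{k<K}k(K-k)=(K^3-K)/6$.

\begin{prop}\label{p1}
There is an absolute constant $C_0$ such that, for integers $K\ge C_0$ with $r\ge C_0K$,
\begin{equation}\label{comb}
\sum_{1\le k<K}(K-k)\min(B_k,C_0K)\ge\tfrac32\,\nu E_K .
\end{equation}
\end{prop}

\pf Comparison with a third site gives $B_{j+k}\le B_j+B_k$ and $B_k\le B_j+B_{j+k}$. Suppose first that $B_k>C_0K$ for some $k<K$. Writing $k$ as a sum of at most four integers not exceeding $K/3$, we find $k_0\le K/3$ with $B_{k_0}>C_0K/4$. Then for every $j\le K/3$ one of $B_j$, $B_{j+k_0}$ exceeds $C_0K/8$. This happens for at least $K/8$ indices not exceeding $2K/3$. The left side of (\ref{comb}) is therefore at least $C_0K^3/192$, which suffices if $C_0\ge96$.

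Otherwise the minimum in (\ref{comb}) is always $B_k$. Call a set $W$ of $K$ consecutive sites a window, and put $n_W=|S\cap W|$. A pair at distance $k$ lies in at most $K-k$ windows. So if (\ref{comb}) fails, then
\begin{equation}\label{win}
\sum_Wn_W(K-n_W)<\tfrac32\nu E_K\le K^3/2 .
\end{equation}
Call $W$ sparse if $n_W\le K/10$, dense if $n_W\ge9K/10$, and intermediate otherwise. By (\ref{win}) at most $6K$ windows are intermediate.

As the window slides, $n_W$ changes by at most one at each step. For large $K$, each passage between a sparse and a dense window therefore contributes at least $0.9E_K$ to (\ref{win}), and there are fewer than $2\nu$ passages. All distant windows are sparse. Hence in the unitary case no sparse window lies between two dense ones, and in the real cases no sparse window precedes a dense one. So there is an interval $J$ of sites, possibly empty, containing the left endpoint of every dense window and of no sparse one. In the real cases we can take it to be an initial segment of $\LL$.

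Apart from $O(K)$ exceptions, a site of $J$ lies in $K$ windows which start in $J$, and a site outside $J$ lies in $K$ windows which start outside $J$. In sparse and dense windows $\min(n_W,K-n_W)\le2n_W(K-n_W)/K$. Consequently
$$
K\big(|S\triangle J|-O(K)\big)\le\sum_{W\ {\rm starts\ in}\ J}(K-n_W)+\sum_{W\ {\rm starts\ outside}\ J}n_W\le7K^2,
$$
and $|S\triangle J|=O(K)$. In the real cases this gives $|J\triangle I|=O(K)$ at once. In the unitary case $S$ and $I$ share their $\lceil N/2\rceil$th largest element and have equally many elements on each side of it, so again $|J\triangle I|=O(K)$. Thus $r=O(K)$, with a constant independent of $C_0$. This is a contradiction if $C_0$ is large.
\epf

\begin{prop}\label{p2}
There are a number $\tau\ge0$ and a function $R$ of $(p_k)_{k\le r}$, Lipschitz with constant $1$ for the Euclidean norm, such that
\begin{equation}\label{Rtest}
\PP_S(R\le\tau+2)\le Ce^{-cr},\qquad\PP_I(R>\tau)\le Ce^{-cr}.
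\end{equation}
\end{prop}

\pf For bounded $r$ we may take $R=\tau=0$. Otherwise let $K=\lfloor r/C_0\rfloor$. With $\epsilon$ a small absolute constant, put
$$
\sigma_k^2=\frac{\epsilon(K-k)}{K^2},\qquad Q(x)=\frac12\sum_{k<K}\sigma_k^2x_k^2,\qquad
\bar Q=\frac\nu2\sum_{k<K}k\sigma_k^2=\frac{\nu\epsilon E_K}{2K^2}\ge\frac{\epsilon K}{16},
$$
and let $R^2=Q(x-\eta)$. Let $\zeta_k$ be independent real standard Gaussians, and $f=\sum_{k<K}\sigma_k\zeta_k\,2\cos k\theta$.

Averaging (\ref{sz}) over $\zeta$ gives
$$
\E_{U(n)}e^{Q(x)}\le\prod_{k<K}(1-2k\sigma_k^2)^{-1/2}\le\exp\Big((1+\epsilon)\sum_{k<K}k\sigma_k^2\Big).
$$
In the real cases, the average of $Q(x+x')$ over $x'$ in (\ref{super}) is $Q(x-\eta)+\bar Q$. By Jensen's inequality we thus have, in all four cases,
\begin{equation}\label{null}
\E_Ie^{R^2}\le e^{(1+2\epsilon)\bar Q}.
\end{equation}

We now turn to $\PP_S$. By (\ref{andr}), $\E_Se^{-R^2}\le\E_\zeta|\det[e^{if}]_S|$. The matrix $[e^{if}]$ is unitary. So if $H$ is its block with columns in $S$ and rows outside $S$, then
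$$
|\det[e^{if}]_S|^2=\det(1-H^*H)\le\exp(-{\rm tr}\,H^*H).
$$
For each $k<K$ select $\min(B_k,C_0K)$ of the pairs counted by $B_k$. Let $\Pi$ be the set of selected pairs, and for even $g$ put $\|g\|_\Pi^2=\sum_{\{l,l'\}\in\Pi}|g_{ll'}|^2$. With $Z=\|e^{if}\|_\Pi$ we have shown that
$$
\E_Se^{-R^2}\le\E_\zeta e^{-Z^2/2}.
$$
At most $K$ selected pairs have a given sum $l+l'$. Hence (\ref{entries}) gives $\|g\|_\Pi^2\le C_1K\|g\|_2^2$ with $C_1$ absolute. Also $\|1\|_\Pi=0$.

For a pair at distance $k$, the entry $f_{ll'}$ has variance at least $\sigma_k^2$. Proposition \ref{p1} therefore gives $\E_\zeta\|f\|_\Pi^2\ge3\bar Q$. The variance of $f(\theta)$ is at most $2\epsilon$, so $\E_\zeta\|e^{if}-1-if\|_2^2\le3\epsilon^2$. For small $\epsilon$ it follows that
$$
(\E_\zeta Z^2)^{1/2}\ge(3\bar Q)^{1/2}-\epsilon(3C_1K)^{1/2}\ge(2.9\,\bar Q)^{1/2}.
$$
Furthermore $Z$ is a Lipschitz function of $\zeta$, with constant $\ell$ satisfying $\ell^2\le2C_1\epsilon$. Let $\bar Z$ be its mean. Gaussian concentration gives $\bar Z^2\ge2.9\,\bar Q-\ell^2$. Since $Z^2\ge2\bar ZZ-\bar Z^2$, it also gives
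$$
\E_\zeta e^{-Z^2/2}\le e^{\bar Z^2/2}\,\E_\zeta e^{-\bar ZZ}\le e^{-(1-\ell^2)\bar Z^2/2}\le Ce^{-1.4\,\bar Q}.
$$
Together with (\ref{null}) and Markov's inequality, this proves (\ref{Rtest}) with $\tau^2=1.2\,\bar Q$.
\epf

Applying (\ref{hold}) to $\{R\le\tau\}$ and its complement shows that, for $\frac12\le q\le1$,
\begin{equation}\label{expr}
\E_I|\chi|^{2q}\le Ce^{-c(1-q)r}.
\end{equation}
We remark for later use that the first estimate in (\ref{Rtest}) holds with any real constants in place of the $\eta_k$, since these only contribute a phase to the determinant.

\section{Relationship to a Gaussian model}\label{s4}
In this section $M$ exceeds a large absolute constant. We put
\begin{equation}\label{par}
T=\lfloor\tfrac1{48}\log_4M\rfloor,\qquad m=4^T,\qquad L=\lfloor M^{1/4}\rfloor,
\end{equation}
and assume that $r\le T/4$. Our aim is to describe the law of $p=(p_1,\dots,p_m)$ under $\PP_S$.

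The edges of $I$ are the point $\max I+\frac12$ and, in the unitary case, also $\min I-\frac12$. The depth of a site is its distance to the nearest edge. The depths of the $2r$ sites of $S\triangle I$ add up to $d$; in the unitary case this uses $\lambda_{\lceil N/2\rceil}=0$. We can choose $w\in\{L,2L,\dots,(2r+1)L\}$ so that none of these depths lies in $(w,w+L]$. Let $S^+$ and $S^-$ consist of the sites of depth greater than $w$ in $S\setminus I$ and in $I\setminus S$ respectively, and put
$$
S^0=(S\setminus S^+)\cup S^- .
$$
Since $2rw<M\le d$, at least one of $S^+$, $S^-$ is non-empty. The distance from $S^+$ to $S^0$ exceeds $L$, as does the distance from $S^-$ to $\LL\setminus S^0$.

The set $S^0$ agrees with $I$ at all sites of depth greater than $w$. Up to a translation in the unitary case, it is therefore the set attached to a character of the group of the same family and of rank $|S^0|\ge N-r$. The label of this character consists of a partition $\mu$, or in the unitary case of two partitions $\mu,\tilde\mu$ giving the positive and negative parts. Each has size at most $w^2$. Removing a rim hook of length $k$ from one of them amounts to moving a site of $S^0$ inwards by $k$ steps to a vacant site. Each such move involves a site of $S^0\triangle I$, so for given $k$ there are at most $2r$ of them.

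Let $\gamma$ be the law of the sequence $p_k=\eta_k+\sqrt k\,Z_k$, where the $Z_k$ are independent standard Gaussians, complex in the unitary case and real otherwise. Give $p_k$ and $\bar p_k$ the weight $k$. We use two classical facts.
\begin{itemize}
\item[(i)] A polynomial in the $p_k$, $\bar p_k$ whose weighted degree is at most the rank has the same average under Haar measure as under $\gamma$ \cite{DS,DE,HR}.
\item[(ii)] When the rank exceeds its size, a character is a polynomial in the $p_k$, $\bar p_k$ which does not depend on the rank, and whose weighted degree is at most the size. This universal character is obtained from $s_\mu(p)$, or in the unitary case from $s_\mu(p)s_{\tilde\mu}(\bar p)$, by applying a differential operator with constant coefficients which depends only on the family \cite{KT,Ko}. (The operator is an alternating sum of skewing operators, followed for $SO(2N+1)$ by the shift $p_k\mapsto p_k+1$.)
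\end{itemize}
By (i) the universal characters are orthonormal in $L^2(\gamma)$. Let $F$ be the one attached to $S^0$.

By the Murnaghan--Nakayama rule \cite{Mac}, $k\,\partial s_\mu/\partial p_k$ is a signed sum of the Schur functions obtained by removing a rim hook of length $k$. By (ii) the same rule holds for universal characters, and likewise for $\partial/\partial\bar p_k$ and $\tilde\mu$. All the labels which arise, for different $k$ as well, are distinct. Hence the derivative of $F$ in the direction $u=(u_k)$ satisfies
\begin{equation}\label{fisher}
\|\partial_uF\|_{L^2(\gamma)}^2\le2r\sum_k\frac{|u_k|^2}{k^2}.
\end{equation}

Now let $p^0$ have the law $|F|^2\gamma$, and let $\theta^+$, $\theta^-$ have the laws $\PP_{S^+}$, $\PP_{S^-}$, the three being independent. Our model is the vector
\begin{equation}\label{model}
\tilde p_k=p_k^0+\sum_j\varphi_k(\theta_j^+)-\sum_j\varphi_k(\theta_j^-),\qquad1\le k\le m .
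\end{equation}

\begin{prop}\label{p3}
For a Borel set $\mathcal B$ let $\mathcal B'$ be the set of points at distance at most $1$ from it. Then
$$
\PP_S(p\in\mathcal B)\le\PP(\tilde p\in\mathcal B')+Cm^{-3},\qquad
\PP(\tilde p\in\mathcal B)\le\PP_S(p\in\mathcal B')+Cm^{-3}.
$$
The same inequalities hold between the laws of $p$ under $\PP_I$ and under $\gamma$.
\end{prop}

\pf Let $n$ be the largest even integer with $nm\le L$, so that $n\ge cm^{11}$. We first show that $p$ and $\tilde p$ have the same moments up to order $n$.

Let $f$ be a real trigonometric polynomial of degree at most $m$ with $\hat f_0=0$, even in the real cases. By (\ref{entries}), $f_{ll'}=0$ for $|l-l'|>m$. So the entries of $[e^{\pm tf}]$ between sites at distance greater than $L$ are $O(t^{n+1})$ as $t\to0$. Consequently
$$
\det[e^{tf}]_S=\det[e^{tf}]_{S^+}\det[e^{tf}]_{S^0\setminus S^-}+O(t^{n+1}).
$$
By Jacobi's formula for complementary minors, the last determinant is $\det[e^{tf}]_{S^0}$ times the minor indexed by $S^-$ of the inverse of $[e^{tf}]_{S^0}$. The columns of $[e^{tf}]_{S^0}[e^{-tf}]_{S^0}$ indexed by $S^-$ are those of the identity up to $O(t^{n+1})$, because $S^-$ is far from $\LL\setminus S^0$. Therefore
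$$
\det[e^{tf}]_S=\det[e^{tf}]_{S^0}\det[e^{tf}]_{S^+}\det[e^{-tf}]_{S^-}+O(t^{n+1}).
$$
We have $4w^2+L\le N-r$. So by (i) and (ii), the moments of $p$ up to order $n$ under $\PP_{S^0}$ are those under $|F|^2\gamma$. With (\ref{andr}) and polarization, this proves the claim.

By (\ref{subg}), each real coordinate of $p$ has $L^n(\PP_S)$ norm at most $C(r+\sqrt{mn})\le C\sqrt{mn}$. Hence
\begin{equation}\label{nmom}
\E|\tilde p|^n=\E_S|p|^n\le(Cm\sqrt n)^n .
\end{equation}
Let $g$ be a function with values in $[0,1]$ and Lipschitz constant $1$. Convolve it in each of the at most $2m$ real coordinates with a probability density having Fourier support in $[-\rho,\rho]$ and second moment $O(\rho^{-2})$. The result $g_\rho$ differs from $g$ by at most $C\sqrt m/\rho$. By Bernstein's inequality its directional derivatives of order $n$ are bounded by $(\rho\sqrt{2m})^n$. Its Taylor polynomial of degree $n-1$ has the same average at $p$ and at $\tilde p$. Using (\ref{nmom}) to bound the remainder,
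$$
|\E_Sg(p)-\E g(\tilde p)|\le C\sqrt m/\rho+2\big(C\rho m^{3/2}/\sqrt n\big)^n .
$$
With $\rho=c\sqrt n/m^{3/2}$ this is at most $Cm^2/\sqrt n+2e^{-n}\le Cm^{-3}$. Now take $g=(1-{\rm dist}(\cdot,\mathcal B))_+$. For $\PP_I$ and $\gamma$ the moments agree by (i), and the rest of the argument is unchanged.
\epf

\section{A barrier estimate and the upper bound}\label{s5}
We keep the assumptions of Section \ref{s4} until the proof of Theorem \ref{t1}. For $1\le t\le T$ and $\vartheta\in[-\pi,\pi]$ put
$$
X_t(\vartheta)=2\,{\rm Re}\sum_{k\le4^t}\frac{(p_k-\eta_k)e^{-ik\vartheta}}k,\qquad
v_t(\vartheta)=2\,{\rm Re}\sum_{k\le4^t}\frac{\varphi_k(\vartheta)e^{-ik\vartheta}}k .
$$
The quantity $v_t(\vartheta)$ is the variance of $X_t(\vartheta)$ under $\gamma$. It is also the amount by which a point placed at $\vartheta$ increases $X_t(\vartheta)$.

Let $\|y\|$ be the distance from $y$ to $2\pi\mathbb Z$. Treating the terms with $k>1/\|y\|$ by partial summation, we have for all $a<b$
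\begin{equation}\label{cos}
-C\le\sum_{a<k\le b}\frac{\cos ky}k\le C+\log^+\frac1{\|y\|}.
\end{equation}
It follows that $v_s-v_t\ge2(s-t)\log4-C$ for $s>t$. Also
\begin{equation}\label{var}
7/16\le v_t-v_{t-1}\le6\qquad(t\ge2).
\end{equation}
For the lower bound in the real cases, pair $k\in(4^{t-1},2\cdot4^{t-1}]$ with $2k$ and use $\cos^2y+\cos^22y\ge7/16$.

Define the barrier $\beta_t$, and the amount by which it is exceeded, by
$$
\beta_t(\vartheta)=\tfrac12v_t(\vartheta)+t\log4+2\log t,\qquad
Y=\max_{1\le t\le T}\ \max_\vartheta\big(|X_t(\vartheta)|-\beta_t(\vartheta)\big).
$$
As a function of $p$, $Y$ is Lipschitz with constant $3$.

\begin{prop}\label{p4}
With $R$ and $\tau$ as in Proposition \ref{p2}, we have
\begin{align}
\PP_I(Y>A)&\le Ce^{-A}&&(0\le A\le T),\label{b1}\\
\PP_S(Y\le A)&\le C(A+r)/\sqrt T&&(A\ge1),\label{b2}\\
\PP_S(Y\le A,\ R\le\tau)&\le CAe^{-cr}/\sqrt T&&(A\ge1).\label{b3}
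\end{align}
\end{prop}

\pf Under $\gamma$ the function $g(\vartheta)=\exp(\pm X_t(\vartheta)-\frac12v_t(\vartheta))$ has mean one at each point. Under the measure $g(\vartheta)\gamma$, the variable $g'(\vartheta)/g(\vartheta)$ is a centred Gaussian of variance at most $4\cdot16^t$. Therefore
$$
\E_\gamma\max g\le\E_\gamma\int_{-\pi}^\pi(g+|g'|)\,d\vartheta\le C4^t .
$$
Markov's inequality and a sum over $t$ give $\gamma(Y>A)\le Ce^{-A}$. Since $m^{-3}\le e^{-T}$, (\ref{b1}) follows from Proposition \ref{p3}.

For the other two estimates we work in the model (\ref{model}). Suppose that $S^+$ is non-empty; if it is empty, use $S^-$ and reverse the sign of $X_t$. Put $\Theta=\theta_1^+$. We condition on $\theta^+$ and $\theta^-$, writing $\PP'$ for conditional probability. Let $\xi_t$, $2\le t\le T$, be the increment $X_t(\Theta)-X_{t-1}(\Theta)$ computed from $p^0$. Under $\gamma$ these are independent centred Gaussians, with variances as in (\ref{var}).

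For $t<s$ consider $X_s(\Theta)-X_t(\Theta)$ computed from $\tilde p$. The contribution of $p^0$ is $\xi_{t+1}+\dots+\xi_s$, and that of the point $\Theta$ is $v_s(\Theta)-v_t(\Theta)$. By (\ref{cos}), the other points together contribute at least $-D$, where
$$
D=Cr+C\sum_j\Big(\log^+\frac1{\|\theta_j^--\Theta\|}+\log^+\frac1{\|\theta_j^-+\Theta\|}\Big)\ge r .
$$
Each $\theta_j^-$ has density at most $2$ and is independent of $\Theta$. Hence $\E D^2\le Cr^2$.

On the event $\{Y\le A\}$ we have
$$
X_s(\Theta)-X_t(\Theta)\le2A+\beta_s+\beta_t\le2A+Ct+(v_s-v_t)+2\log(s-t).
$$
The term $v_s-v_t$ cancels against the contribution of $\Theta$. So for every $t$ the event $\{Y\le A\}$ is contained in
$$
\mathcal E_t=\big\{\xi_{t+1}+\dots+\xi_s\le2A+Ct+D+2\log(s-t)\ \hbox{ for all }\ t<s\le T\big\}.
$$
We use the following ballot estimate \cite[Probability Result 1]{Ha20}. For independent centred Gaussians with variances in $[1/20,20]$ and $a\ge1$, the probability that the $j$th partial sum is at most $a+2\log j$ for all $j\le n$ is $O(a/\sqrt n)$. It gives $\gamma(\mathcal E_t)\le C(A+D+t)/\sqrt{T-t+1}$. As $r\le T/4$ and $t(T-t+1)\ge T$,
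\begin{equation}\label{ballot}
\gamma(\mathcal E_r)\le C\frac{A+D}{\sqrt T},\qquad\gamma(\mathcal E_t)\le Ct^{3/2}\,\frac{A+D}{\sqrt T}.
\end{equation}

It remains to pass from $\gamma$ to $|F|^2\gamma$. Complete the normalized $\xi_t$ to a system of independent standard Gaussian coordinates. Let $F_t$ be the average of $F$ over $\xi_{t+1},\dots,\xi_T$, the other coordinates being fixed, so that $F_T=F$. The normalized coordinate $\xi_t$ corresponds to the direction
$$
u_k=\frac{\varphi_k(\Theta)}{\sqrt{v_t(\Theta)-v_{t-1}(\Theta)}}\,\one_{4^{t-1}<k\le4^t}.
$$
The Gaussian Poincar\'e inequality and (\ref{fisher}) therefore give, with norms in $L^2(\gamma)$,
\begin{equation}\label{incr}
\|F_t-F_{t-1}\|^2\le Cr4^{-t}.
\end{equation}
Let $\mathcal A$ be an event determined by the $\tilde p_k$ with $k\le r$. Under $\gamma$, $F_r\one_{\mathcal A}$ is independent of $\mathcal E_r$, and $F_t-F_{t-1}$ is independent of $\mathcal E_t$. Writing $F=F_r+\sum_{t>r}(F_t-F_{t-1})$, we obtain
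$$
\PP'(\mathcal A,\ Y\le A)^{1/2}=\|F\one_{\mathcal A}\one_{Y\le A}\|
\le\|F_r\one_{\mathcal A}\|\,\gamma(\mathcal E_r)^{1/2}+\sum_{t>r}\|F_t-F_{t-1}\|\,\gamma(\mathcal E_t)^{1/2}.
$$
By (\ref{incr}), $\|F_r\one_{\mathcal A}\|\le\PP'(\mathcal A)^{1/2}+C\sqrt r\,2^{-r}$. With (\ref{ballot}) this yields
$$
\PP'(\mathcal A,\ Y\le A)\le C\,\frac{A+D}{\sqrt T}\big(\PP'(\mathcal A)+2^{-r}\big).
$$
Averaging over $\theta^\pm$ and using the Cauchy--Schwarz inequality,
\begin{equation}\label{joint}
\PP(\mathcal A,\ Y\le A)\le C\,\frac{A+r}{\sqrt T}\big(\PP(\mathcal A)^{1/2}+2^{-r}\big).
\end{equation}
We return to $\PP_S$ by Proposition \ref{p3}. This replaces $A$ by $A+3$ and costs $Cm^{-3}\le Ce^{-r}/\sqrt T$. Taking for $\mathcal A$ the whole space gives (\ref{b2}). Taking $\mathcal A=\{R(\tilde p)\le\tau+1\}$ gives (\ref{b3}), since Propositions \ref{p3} and \ref{p2} show that $\PP(\mathcal A)\le Ce^{-cr}$.
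\epf

\noindent
Proof of Theorem \ref{t1}. \quad Put $\delta=1-q$ and define $T$ by (\ref{par}). If $M$ is bounded, or $\delta\sqrt T\le1$, or $r>T/4$, then (\ref{main}) follows from (\ref{expr}). In the last case we use $e^{-c\delta r/2}\le C/(1+\delta T)$.

Otherwise Proposition \ref{p4} applies. Let $J=\lfloor\delta T\rfloor$, and partition the space into
$$
\mathcal B_0=\{\delta Y\le1\},\qquad\mathcal B_j=\{j<\delta Y\le j+1\}\quad(1\le j<J),\qquad\mathcal B_J=\{\delta Y>J\}.
$$
By (\ref{b1}), $\PP_I(\mathcal B_j)^\delta\le Ce^{-j}$ for all $j\le J$. By (\ref{hold}), $\mathcal B_J$ contributes at most $Ce^{-\delta T}\le Ce^{-\delta r}/(\delta T)$.

For $j<J$ apply (\ref{hold}) separately to $\mathcal B_j\cap\{R\le\tau\}$ and $\mathcal B_j\cap\{R>\tau\}$. By (\ref{b2}), (\ref{b3}) and (\ref{Rtest}), these contribute at most
$$
C\Big(\frac{(j+1)e^{-cr}}{\delta\sqrt T}\Big)^qe^{-j}\qquad\hbox{and}\qquad
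C\Big(\frac{j+1+\delta r}{\delta\sqrt T}\Big)^q\min(e^{-j},e^{-c\delta r})
$$
respectively. Summing over $j$ gives $Ce^{-c\delta r}(\delta\sqrt T)^{-q}$. Since $T\ge c\log M$, this is (\ref{main}).
\epf

\section{Lower bounds for the unitary group}\label{s6}
For characters whose size is small compared with $N$, the sharpness of Theorem \ref{t1} follows from earlier work. For characters of very large size we use the inverse secular coefficients. The argument rests on an exact identity between the eigenvalues and a product of independent Verblunsky coefficients. The same product was used by Chhaibi and Najnudel \cite{CN} to compute the total mass of multiplicative chaos.

\begin{prop}\label{p5}
For $N\ge2$ we have $\displaystyle\liminf_{k\to\infty}\E_{U(N)}|\Rc_k|\ge c(\log N)^{-1/4}$.
\end{prop}

\pf Let $z_1,\dots,z_N$ be the eigenvalues, and put $\Lambda(z)=\prod_j(z-z_j)$ and $a_j=|\Lambda'(z_j)|^{-2}$. Partial fractions give $\Rc_k=\sum_jz_j^{k+N-1}/\Lambda'(z_j)$. By the Riemann--Lebesgue lemma, as $k\to\infty$ the numerators converge in law, jointly with the $z_j$, to uniform phases independent of each other and of the $z_j$. By Fatou's lemma and Khintchine's inequality, the lower limit is at least $c\,\E(\sum_ja_j)^{1/2}$. So with $s=(1+\log N)^{-1/2}$ it is enough to show that
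\begin{equation}\label{goal}
\PP\Big(\sum_ja_j\ge cs\Big)\ge\frac12 .
\end{equation}

Let $\sum_jw_j\delta_{z_j}$ be the spectral measure of the matrix at a fixed unit vector. The weights are uniform on the simplex and independent of the eigenvalues. Let $\phi_0,\dots,\phi_{N-1}$ be the orthonormal polynomials of this measure and $\alpha_0,\dots,\alpha_{N-1}$ its Verblunsky coefficients (see \cite{Si}). By \cite{KN} the $\alpha_l$ are independent and rotation invariant, $|\alpha_{N-1}|=1$, and for $l\le N-2$ the variable $-\log(1-|\alpha_l|^2)$ is exponential with mean $1/(N-1-l)$. Put
$$
\kappa^2=\prod_{l\le N-2}(1-|\alpha_l|^2),\qquad\mathcal K(z)=\sum_{i<N}|\phi_i(z)|^2,\qquad w_j^*=w_j|\phi_{N-1}(z_j)|^2 .
$$
The matrix $[\sqrt{w_j}\,\phi_i(z_j)]$ is unitary, so $w_j=1/\mathcal K(z_j)$ and $\sum_jw_j^*=1$. The inner product of a polynomial of degree less than $N$ with $\phi_{N-1}$ is $\kappa$ times its coefficient of $z^{N-1}$. Comparison with Lagrange's formula gives $w_j\overline{\phi_{N-1}(z_j)}=\kappa/\Lambda'(z_j)$. Hence $w_jw_j^*=\kappa^2a_j$, and
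\begin{equation}\label{ident}
\sum_jw_j^*(Nw_j)^s=N\kappa^2\sum_ja_j(Nw_j)^{s-1}.
\end{equation}

We bound the left side from below. The average of the spectral measure over $\alpha_{N-1}$ is the Bernstein--Szeg\H{o} measure $|\phi_{N-1}(e^{i\theta})|^{-2}d\theta/2\pi$ \cite[Section 2.2]{Si}. By rotation invariance it follows that
$$
\E\sum_jw_j^*\log^+\frac1{Nw_j}=\E\log^+\frac{\mathcal K(1)}N .
$$
By Szeg\H{o}'s recurrence, the sequence $\log|\phi_i(1)|^2$ is distributed as the partial sums over $l<i$ of the independent variables $\log|1-\alpha_l|^2-\log(1-|\alpha_l|^2)$. These have mean $1/(N-1-l)$ and variance $O(1/(N-1-l))$. Thus $|\phi_i(1)|^2\le CNe^{V}/(N-i)$, where $V\ge0$ is the maximum of the centred partial sums. By Doob's inequality $\E V\le C/s$. Summing over $i$ gives $\E\log^+(\mathcal K(1)/N)\le C/s$. By the inequalities of Jensen and Markov, the left side of (\ref{ident}) is therefore at least $c$ with probability at least $0.9$.

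On the right side, $-\log\kappa^2$ has mean at least $\log N$ and variance less than $2$. So $N\kappa^2\le C$ with probability at least $0.9$. The density of $Nw_j$ is at most $1$, so $\E(Nw_j)^{s-1}\le2/s$. Conditioning on the eigenvalues, we find that
$$
\sum_ja_j(Nw_j)^{s-1}\le\frac{20}s\sum_ja_j
$$
with probability at least $0.9$. These three estimates and (\ref{ident}) prove (\ref{goal}).
\epf

\noindent
Proof of Theorem \ref{t2}. \quad The upper bound is contained in Theorem \ref{t1}. Atherfold and Najnudel \cite[Corollary 1]{AN} prove that $(\log j)^{1/4}\Sc_j$ converges in law to a non-zero limit as $j\to\infty$, whenever $N/(j\sqrt{\log j}\log\log j)\to\infty$. Hence there is an absolute $j_0$ such that $\E_{U(N)}|\Sc_j|\ge c(\log j)^{-1/4}$ for $j\ge j_0$ and $N\ge j^2$. Take $j=\max(d_0,j_0)$. If $N\ge j^2$, then $\Sc_j$ has size $j$ and gives the lower bound. If $N<j^2$, then $\log N\le C\log\min(N,d_0)$. In that case we use Proposition \ref{p5}, noting that $\Rc_k$ has size $k$.
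\epf

We remark that the dependence on $r$ in Theorem \ref{t1} cannot be better than exponential. With $\Delta$ the Vandermonde determinant, the character $\Delta(z_1^k,\dots,z_N^k)/\Delta(z_1,\dots,z_N)$ has $r=N-1$ for $k\ge N$. By Dyson's integral, as $k\to\infty$ its first absolute moment tends to
$$
\frac1{N!}\Big(\frac{\Gamma(1+N/2)}{\Gamma(3/2)^N}\Big)^2=\Big(\frac2\pi+o(1)\Big)^N .
$$

\section{Compact simple groups and convergence to zero}\label{s7}
Theorem \ref{t1} leads to a statement which makes no reference to highest weights.

\begin{cor}
Let $G$ be a compact connected simple Lie group of rank $N$ and $\chi$ an irreducible character. Put $d_\chi=\log\chi(1)/\log(2N+1)$. Then
$$
\E_G|\chi|\le C\big(\log(2+\min(N,d_\chi))\big)^{-1/4}.
$$
\end{cor}

\pf We may assume that $N$ is large and $G$ is simply connected, so that it is a special unitary, symplectic or spin group. A representation of size $d$ occurs in a $d$-fold tensor product of the defining representation and its dual, so $d\ge d_\chi$. Theorem \ref{t1} therefore covers all cases except the spinor characters, and the characters of $SO(2N)$ with $\lambda_N\ne0$.

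To treat these, add a fourth real family, $e_l=\sqrt2\cos l\theta$ with $l\in\{\frac12,\frac32,\dots\}$. It is the image of the $SO(2N+1)$ family under $\theta\mapsto\pi-\theta$, and has $\eta_k=\one_{k\ {\rm odd}}$. By Weyl's formula, in the remaining cases $|\chi|$ is bounded by a sum of at most two terms $|\psi_S/\psi_I|$. Here $I$ belongs to the family of the group, and $S$ is a set of $N$ sites of some real family. If the two families agree, then $S$ has size $d\ge N$, and Section \ref{s5} gives the bound $C(\log N)^{-1/4}$.

Suppose that they differ. Let $I'$ and $\eta_k'$ refer to the family of $S$, and let $r=|S\setminus I'|$. If $r>\sqrt N$, then Proposition \ref{p2} and the remark after it give $\int|\psi_S\psi_I|\le Ce^{-c\sqrt N}$. If $r\le\sqrt N$, consider $\sum_jf(\theta_j)$ with
$$
f=\sum_{\sqrt N<k<N}\frac{\eta_k'-\eta_k}k\,2\cos k\theta,\qquad
\hbox{and put}\quad V=\sum_{\sqrt N<k<N}\frac{(\eta_k'-\eta_k)^2}k\ge c\log N .
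$$
By (\ref{mv}) this statistic has variance $V$ under both $\PP_I$ and $\PP_{I'}$, and its two means differ by $V$. Passing from $I'$ to $S$ changes the mean by at most $2r\max_l|f_{ll}|=O(1)$. It increases the variance by at most $Cr\|f\|_2^2=O(1)$. Chebyshev's inequality then gives an event $\mathcal A$ with $\PP_S(\mathcal A)+\PP_I(\mathcal A^c)\le C/V$. By the Cauchy--Schwarz inequality, $\int|\psi_S\psi_I|\le C(\log N)^{-1/2}$.
\epf

We conclude by showing that both $N$ and $d$ must be large for the cancellation to occur.

\begin{cor}
A sequence of irreducible characters of the groups $U(N)$, $USp(2N)$, $O(2N+1)$, $O(2N)$ tends to zero in probability if and only if $\min(N,d)\to\infty$.
\end{cor}

\pf Since $\E|\chi|^2=1$, convergence to zero in probability is equivalent to $\E|\chi|\to0$. The condition is therefore sufficient by Theorem \ref{t1}.

For fixed $N$ we have $|\psi_S|\le C_N$ for all $S$. So there is $\epsilon_N>0$ such that $\PP_S(|\psi_I|\ge\epsilon_N)\ge\frac12$ for all $S$, and then $\int|\psi_S\psi_I|\ge\epsilon_N/(2C_N)$. For bounded $d$ and large $N$, facts (i) and (ii) of Section \ref{s4} show that $\E_I|\chi|^4$ takes only finitely many values. H\"older's inequality gives $\E_I|\chi|\ge(\E_I|\chi|^4)^{-1/2}$, which is then bounded below.
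\epf

\end{document}
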